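# Sharp spectral windows for projective embeddings of CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann, Hsiao, Marinescu and Shen embedded a compact strictly pseudoconvex CR manifold into projective space by Toeplitz eigenfunctions whose eigenvalues fill a smoothly weighted window of length comparable to the frequency $k$. We show that a window of any fixed length $W>4\pi/T$ suffices, where $T$ is the infimum of the periods of the elliptic closed Reeb orbits. This threshold is exact on every Sasakian manifold. If there is no elliptic closed orbit, every $W>0$ works. We also determine the induced Fubini–Study metric for all window lengths between a constant and $2k$, allowing sharp cut-offs. Windows of length comparable to $\sqrt k$ give a Tian theorem for the Webster metric.

## 1. Introduction

### Setting

Let $X$ be a compact orientable strictly pseudoconvex CR manifold of dimension $2n+1\ge3$ whose Kohn Laplacian has closed range. Fix a volume form $dV$, and let $\Pi$ be the Szegő projector. Let $P$ be a formally self-adjoint classical pseudodifferential operator of order one whose principal symbol $\sigma_P$ is positive on contact forms with positive Levi form. These are the hypotheses of [13, Theorem 1.1].

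Let $\alpha$ be the contact form with positive Levi form and $\sigma_P(\alpha)=1$. Write $H=\ker\alpha$, $R$ for the Reeb field, and $\varphi_t$ for its flow. Let $(f_j)$ be an orthonormal basis of the range of $\Pi$ consisting of eigenfunctions of $T_P=\Pi P\Pi$, with eigenvalues $\lambda_j\to+\infty$.

For $V=\alpha(V)R+Z+\overline{Z'}\in\mathbb CTX$ with $Z,Z'\in T^{1,0}X$, define the Hermitian forms
$$\alpha^2(V)=|\alpha(V)|^2,\qquad L(V)=-i\,d\alpha(Z,\bar Z).$$
On real vectors, $\alpha^2+L$ is the Webster metric $\alpha\otimes\alpha+\frac12d\alpha(\cdot,J\cdot)$. If $F:X\to\mathbb C^N\setminus\{0\}$ is smooth, the pull-back of the Fubini–Study metric by $[F]:X\to\mathbb{CP}^{N-1}$ is
$$h_F(V)=|F|^{-2}\min_{p\in\mathbb C}|pF+VF|^2. \tag{1}$$

### Known results

Let $0\ne\chi\in C_c^\infty(0,\infty)$ and $F=(\chi(\lambda_j/k)f_j)_j$. Building on [12], Herrmann, Hsiao, Marinescu and Shen [13, Theorem 1.1] proved that $[F]$ is a CR embedding for large $k$. They also gave a complete expansion of $h_F$, whose leading term is a multiple of the degenerate form $k^2\alpha^2$. Their map has about $k^{n+1}$ components, and they point out that their methods do not cover sharp cut-offs. The subsequent computation of the second kernel coefficient [4] and the embeddings into spheres in [10] also use windows of length comparable to $k$.

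Finer spectral information is known in special geometries. For circle bundles there are the theorems of Kodaira and Tian [20, 21], and Paoletti's local Weyl law [18]. For circle actions there are equivariant embeddings [11]. On Grauert tube boundaries, Chang–Rabinowitz [5] and Paoletti [19] obtained scaling asymptotics of smoothed spectral projectors. In the same setting Zelditch [22] found that elliptic closed geodesics govern the jumps in the pointwise Weyl law. To my knowledge, no embedding theorem for windows of length $o(k)$ was known for general $(X,P)$.

### New results

Call a closed Reeb orbit *elliptic* if all eigenvalues of its linearized return map on $H$ have modulus one. Degenerate orbits are allowed. Let $T\in(0,\infty]$ be the infimum of the periods of the elliptic closed orbits, with $T=\infty$ and $1/T=0$ if there are none.

**Theorem A.** *Fix $W>0$. For real $k$, let $F_k=(f_j)_{|\lambda_j-k|<W/2}$.*

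1. *If $W>2\pi/T$, then $|F_k|^2\asymp k^n$ uniformly on $X$ for all large $k$. In particular $[F_k]$ is defined, and $F_k$ has $\asymp k^n$ components.*
2. *If $W>4\pi/T$, then for all large $k$ the map $[F_k]$ is a CR embedding, and*
$$C^{-1}(\alpha^2+kL)\le h_{F_k}\le C(\alpha^2+kL).$$
3. *Suppose that $\varphi_t$ preserves the CR structure and $dV$, and that $P=-iR$ (the Sasakian case). If $W\le2\pi/T$, then $F_k$ has a zero for arbitrarily large $k$. If $W\le4\pi/T$, then $[F_k]$ fails to be an embedding for arbitrarily large $k$.*

For example, the Reeb flow on the boundary of a Grauert tube over a closed negatively curved manifold is the geodesic flow. There $T=\infty$, so windows of every fixed positive length give embeddings. Outside the Sasakian case we do not claim that the thresholds are attained.

Next let $\chi$ be supported in $[-1,1]$. Assume that $\eta=|\chi|^2$ has bounded variation and that $\int\eta>0$. For $1\le w\le k$ put
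$$F_{k,w}=\Big(\chi\big(\tfrac{\lambda_j-k}{w}\big)f_j\Big)_j,\qquad h_{k,w}=h_{F_{k,w}},\qquad \eta_{k,w}(\sigma)=\eta\big(\tfrac{\sigma-k}w\big).$$
Let $\mathrm{mv}\asymp k$ and $\mathrm{var}\asymp w^2$ be the mean and variance of the probability measure proportional to $\eta_{k,w}(\sigma)\sigma^nd\sigma$.

**Theorem B.**

1. *There are $w_0,C$ such that, whenever $w_0\le w\le k$, the map $[F_{k,w}]$ is a CR embedding and*
$$\Big(1-\frac Cw\Big)(\mathrm{var}\cdot\alpha^2+\mathrm{mv}\cdot L)\le h_{k,w}\le\Big(1+\frac Cw\Big)(\mathrm{var}\cdot\alpha^2+\mathrm{mv}\cdot L).$$
2. *Let $\chi\in C_c^\infty(-1,1)$. There are functions $v_j(\varrho)$ and Hermitian forms $r_j(\varrho)$ on $X$, smooth in $(x,\varrho)\in X\times[-1,1]$, such that*
$$h_{k,w}=w^2\sum_{j=0}^{N-1}k^{-j}v_j(w/k)\,\alpha^2+\sum_{j=0}^{N-1}k^{1-j}r_j(w/k)+O(k^{2-N}).$$
*This holds as $k\to\infty$, for every $N$ and in every $C^l$ norm, uniformly for $k^\varepsilon\le w\le k$, where $\varepsilon>0$ is arbitrary. Moreover $w^2v_0=\mathrm{var}$ and $kr_0=\mathrm{mv}\cdot L$. If $\eta$ is even, all coefficients are even in $\varrho$.*

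After an affine change of variable in $\chi$, Theorem 1.1 of [13] is the case where $w=k$ and $\chi$ is smooth. Part 1 includes the full unweighted window $[0,2k]$.

The error $1/w$ in part 1 is optimal. On the round sphere, take $\chi=\mathbf 1_{[-1,1]}$ and integers $k,w$. As $k\to\infty$ with $w$ fixed, $h_{k,w}(R)\to w(w+1)/3$, while $\mathrm{var}\to w^2/3$.

By part 1, constant multiples of $h_{k,w}$ can have a Riemannian limit only if $w\asymp\sqrt k$. At that scale we obtain the analogue of Tian's theorem.

**Corollary C.** *If $F=(f_j)_{|\lambda_j-k|\le\sqrt{3k}}$, then $k^{-1}h_F=\alpha^2+L+O(k^{-1/2})$ uniformly. If $\chi\in C_c^\infty(-1,1)$ is even and $w^2=k\int\eta\big/\int s^2\eta$, then there are smooth Hermitian forms $h_j$ with*
$$k^{-1}h_{k,w}\sim\alpha^2+L+\sum_{j\ge1}k^{-j}h_j\qquad\text{in }C^\infty .$$

Section 6 applies Theorem A to zeros of random CR functions.

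For Theorem A we show that certain limiting spectral measures cannot have a gap of length $W$. At non-closed and elliptic orbits we use band-limited minorants. At the other closed orbits, a dispersive estimate forces the measures to have full support.

## 2. Smoothed spectral kernels

We use four standard facts.

**(S)** [3, 16] The wave front relation of $\Pi$ is the diagonal of $\Sigma=\{r\alpha_y:r>0,\ y\in X\}$. Locally, modulo a smooth kernel,
$$\Pi(z,y)=\int_0^\infty e^{is\psi(z,y)}c(z,y,s)\,ds,$$
with $c$ classical and elliptic of order $n$. Here $\operatorname{Im}\psi\ge0$, and $\psi$ vanishes exactly on the diagonal, where $d_z\psi=-d_y\psi=\alpha$. The Hessian of $\operatorname{Im}\psi(\cdot,y)$ at $y$ is positive definite on $H_y$.

**(Q)** [2, Lemma 12.1] There is a self-adjoint classical pseudodifferential operator $Q$ of order one, with principal symbol $q>0$, such that $[Q,\Pi]=0$ and $Q\Pi=T_P$. In particular $q(\alpha)=1$.

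**(W)** [7, Theorem 1.1] The kernel of $e^{-itQ}$ is a classical elliptic Fourier integral distribution of order $-1/4$ on $\mathbb R\times X\times X$. Its Lagrangian is
$$\Lambda=\{(t,-q(z,\zeta);\,x,\xi;\,z,-\zeta):(x,\xi)=\exp(tH_q)(z,\zeta)\},$$
where $H_q$ is the Hamilton field of $q$.

**(SP)** [15, Theorem 7.7.12 and Lemma 7.7.8] Let $\Psi(\omega,p)$ be smooth with $\operatorname{Im}\Psi\ge0$. Suppose it has a nondegenerate critical point in $\omega\in\mathbb R^d$ at $(\omega_0,p_0)$, with real critical value. Then there is a smooth $\Phi(p)$ with $\operatorname{Im}\Phi\ge0$ such that
$$\int e^{ik\Psi}u\,d\omega\sim e^{ik\Phi}\sum_{j\ge0}k^{-d/2-j}u_j(p)$$
for smooth $u$ supported near that point. At real critical points $(\omega,p)$ one has $\Phi=\Psi$, $d\Phi=d_p\Psi$ and $u_0=\det(\Psi''_{\omega\omega}/2\pi i)^{-1/2}u$.

Write $\langle\sigma\rangle=1+|\sigma|$. Ellipticity of $Q$ gives the crude bound
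$$\sum_{\lambda_j\le\sigma}\|f_j\|_{C^l}^2\le C_l\langle\sigma\rangle^{N_l}. \tag{2}$$

Since $e^{-itQ}$ commutes with $\Pi$, the flow of $H_q$ preserves $\Sigma$. On $\Sigma\cap\{q=1\}\cong X$ it preserves $\alpha$, and $\alpha(H_q)=1$ by Euler's identity. It is therefore the Reeb flow.

Throughout, $m$ is a Schwartz function and $M(t)=\int m(s)e^{ist}ds$ has compact support. Let $U(t,x,y)$ be the kernel of $e^{-itQ}\Pi$, and put
$$K_k[M](x,y)=\sum_jm(\lambda_j-k)f_j(x)\overline{f_j(y)}=\frac1{2\pi}\int M(t)e^{ikt}U(t,x,y)\,dt.$$
Replacing $M$ by $M(\cdot-r)$ multiplies $m(s)$ by $e^{-irs}$.

**Proposition 1.** *(a) If $\varphi_ty_0\ne x_0$ for all $t\in\operatorname{supp}M$, then $K_k[M]=O(k^{-\infty})$ in $C^\infty$ near $(x_0,y_0)$.*

*(b) Let $x_0=\varphi_{t_0}y_0$. There are neighbourhoods $I_0$ of $t_0$ and $\Omega$ of $(x_0,y_0)$, and $\Phi\in C^\infty(\Omega)$ with $\operatorname{Im}\Phi\ge0$, such that for $M\in C_c^\infty(I_0)$,*
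$$K_k[M]=e^{ik\Phi}a+O(k^{-\infty}),\qquad a\sim\sum_{j\ge0}k^{n-j}a_j,\qquad\text{in }C^\infty(\Omega).$$
*At points $(x,y)=(\varphi_ty,y)\in\Omega$ with $t\in I_0$,*
$$\Phi=t,\qquad d_x\Phi=\alpha_x,\qquad d_y\Phi=-\alpha_y,\qquad a_0=M(t)A(t,y), \tag{3}$$
*where $A$ is smooth, nowhere zero, and independent of $M$.*

*Proof.* By the composition rule for wave front sets, $U$ is smooth off $\{x=\varphi_ty\}$. This gives (a).

For (b), the same rule shows that only the microlocal piece of $e^{-itQ}$ near $(t,z,\zeta)=(t_0,y_0,\alpha_{y_0})$ matters. Write this piece as $\int e^{iS(t,x,z,\theta)}B\,d\theta$, where $\theta\in\mathbb R^N$ and $S$ is a nondegenerate phase function. The symbol $B$ has order $(2n+1-N)/2$.

Insert (S). Integration by parts in $z$, and then in $t$, restricts the integral to $s\asymp|\theta|\asymp k$. After scaling $s$ and $\theta$ by $k$, we have a compactly supported integral in $\omega=(t,z,\theta,s)$ with phase $k\Psi$, where
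$$\Psi=t+S(t,x,z,\theta)+s\psi(z,y).$$
The real critical points are given by
$$z=y,\qquad S'_\theta=0,\qquad \zeta:=-S'_z=s\alpha_y,\qquad q(z,\zeta)=1.$$
Thus $s=1$ and $x=\varphi_ty$. At such a point $\Psi=t$, $d_x\Psi=\alpha_x$ and $d_y\Psi=-\alpha_y$.

We check nondegeneracy. The matrix $\operatorname{Im}\Psi''$ is positive semidefinite. Hence a null vector of $\Psi''$ is annihilated by both the real and the imaginary part, and we may take it to be real, say $(\delta t,\delta z,\delta\theta,\delta s)$.

The imaginary part gives $(\operatorname{Im}\psi''_{zz})\delta z=0$, and the $s$-row gives $\alpha(\delta z)=0$. So $\delta z=0$ by (S). The $\theta$-rows now say that $(\delta t,0,0,\delta\theta)$ is tangent to $\{S'_\theta=0\}$. Its image is a tangent vector to $\Lambda$ with $\delta x=\delta z=0$.

The $z$-rows give $\delta\zeta=\delta s\,\alpha$. The $t$-row gives $\delta q=0$, so $\delta s=0$. Then $0=\delta x=\delta t\,R$, so $\delta t=0$, and the tangent vector to $\Lambda$ vanishes. Since $\{S'_\theta=0\}\to\Lambda$ is a local diffeomorphism, $\delta\theta=0$.

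Now apply (SP). The leading power of $k$ is
$$(N+1)+\tfrac{2n+1-N}2+n-\tfrac{N+2n+3}2=n.$$
After Borel summation the remainder is $O(k^{-\infty})$ uniformly. Its derivatives grow at most polynomially, so by interpolation they are $O(k^{-\infty})$ too. ∎

For general $M$, a partition of unity writes $K_k[M]$ near $(x,y)$ as a sum of such terms, one for each $t$ with $\varphi_ty=x$. The function $A$ is characterized by (3), so it is globally defined. If $k\to\infty$ and $(x_k,y_k)\to(x,y)$, then
$$\limsup k^{-n}|K_k[M](x_k,y_k)|\le\sum_{t:\,\varphi_ty=x}|M(t)A(t,y)|. \tag{4}$$

Using the exponential map of the Webster metric, put
$$\kappa_y(t,v)=\varphi_t(\exp_yv),\qquad v\in H_y.$$
Fix $t_*>0$ so small that all these maps are charts on $\{|t|,|v|\le t_*\}$. Fix also $M_+\in C_c^\infty(-t_*,t_*)$ with $M_+(0)=1$, $m_+\ge0$, and $m_+>0$ on $[-1,1]$. A convolution square of a narrow even bump function will do.

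Since $K_k[M_+](y,y)\ge0$, we have $b(y):=A(0,y)>0$. The Cauchy–Schwarz inequality, applied to the sum defining $K_k[M_+(\cdot-t)](\varphi_ty,y)$, gives
$$|A(t,y)|^2\le b(y)\,b(\varphi_ty). \tag{5}$$

**Lemma 2.** *Let $\Phi$ be a phase with $t_0=0$. Then $iV_x\bar V_y\Phi=L(V)$ on the diagonal. Moreover $\operatorname{Im}\Phi(\kappa_y(t,v),y)\ge c|v|^2$ for small $(t,v)$, with $c>0$.*

*Proof.* Take $M(0)\ne0$, and let $Z$ be a section of $T^{1,0}X$. We have $\bar Z_xK_k[M]=0$, that is,
$$e^{ik\Phi}\big(ik(\bar Z_x\Phi)a+\bar Z_xa\big)=O(k^{-\infty})\quad\text{in }C^\infty.$$
Differentiating at the diagonal gives $d(\bar Z_x\Phi)=0$ there. Likewise $d(Z_y\Phi)=0$.

Differentiating (3) in $t$ gives $R_xd_y\Phi=R_yd_x\Phi=0$ on the diagonal. Finally $Z_x\Phi=0$ along the diagonal, so there
$$\bar Z_yZ_x\Phi=-\bar Z_xZ_x\Phi=-\alpha([\bar Z,Z])=-d\alpha(Z,\bar Z).$$
This proves the first claim.

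Since $d\operatorname{Im}\Phi=0$ along the diagonal, for real $V$ we get $V_xV_x\operatorname{Im}\Phi=-V_xV_y\operatorname{Im}\Phi=L(V)$. The function $\operatorname{Im}\Phi(\kappa_y(t,v),y)$ vanishes with its differential on $v=0$, by (3). Taylor's formula in $v$ gives the second claim. ∎

On $D=\{(t,u)\in\mathbb R\times H_y:|t|\le t_*,\ |u|\le1\}$, define
$$f^{k,y}(t,u)=k^{-n/2}e^{-ikt}f\big(\kappa_y(t,u/\sqrt k)\big).$$
The Reeb direction is not rescaled. The first derivatives at $0$ are $k^{-n/2}(R-ik)f(y)$ and $k^{-(n+1)/2}Vf(y)$, for $V\in H_y$.

**Lemma 3.** *For each multi-index $\nu$ there are $C,N$ such that, for all $k\ge1$, $\sigma\in\mathbb R$ and $y\in X$,*
$$\sum_{|\lambda_j-\sigma|\le1}|\partial^\nu f_j^{k,y}|^2\le C\langle\sigma-k\rangle^N\qquad\text{on }D.$$

*Proof.* First take $\sigma=k$, and allow $|u|\le2$. The sum is at most a constant times $\partial^\nu_{t,u}\partial^\nu_{t',u'}$ of
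$$k^{-n}e^{-ik(t-t')}K_k[M_+]\big(\kappa_y(t,u/\sqrt k),\kappa_y(t',u'/\sqrt k)\big),$$
evaluated at $(t',u')=(t,u)$. Apply Proposition 1 near the diagonal. The flow preserves $H$, so by (3) the function
$$\Phi(\kappa_y(t,v),\kappa_y(t',v'))-(t-t')$$
vanishes with its differential on $v=v'=0$. Hence $k$ times this function has bounded derivatives of all orders in $(t,u,t',u')$. This proves the case $\sigma=k$.

For $\sigma\ge1$ with $k/2\le\sigma\le2k$, use
$$f^{k,y}(t,u)=(\sigma/k)^{n/2}e^{i(\sigma-k)t}f^{\sigma,y}\big(t,u\sqrt{\sigma/k}\big).$$
In the remaining cases $\langle\sigma-k\rangle\ge c(k+|\sigma|)$, and (2) suffices. ∎

**Lemma 4 (dispersion).** *There is $C$ such that, for all $t\in\mathbb R$ and $y\in X$,*
$$|A(t,y)|^{2n+3}\,\big\|d\varphi_t|_{H_y}\big\|\le C.$$

*Proof.* Fix $t$ and $y$. Put $\epsilon=|A(t,y)|$, which is bounded by (5), and put $G_k=k^{-n}|K_k[M_+(\cdot-t)]|$. All constants below are independent of $t$ and $y$. How large $k$ must be may depend on them.

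Let $g_k$ be the Riemannian metric $\alpha^2+kL$. By Lemma 3 at the origin and Cauchy–Schwarz, $G_k$ is $C$-Lipschitz in each variable for $g_k$. By orthonormality and Lemma 3,
$$k^n\int_XG_k(x,y)^2\,dV(x)=k^{-n}\sum_jm_+(\lambda_j-k)^2|f_j(y)|^2\le C. \tag{6}$$

Choose a unit vector $e\in H_y$ maximizing $|d\varphi_te|$. For $0\le r\le c\epsilon$, put $y_r=\exp_y(re/\sqrt k)$ and $x_r=\varphi_ty_r$. By (3), $G_k(x_r,y_r)\to\epsilon$ uniformly in $r$. For large $k$, the $g_k$-distance from $y_r$ to $y$ is at most $2r$. So if $c$ is small, then $G_k(x_r,y)\ge\epsilon/2$.

Use the coordinates $(t',u)\mapsto\kappa_{x_0}(t',u/\sqrt k)$. For $|t'|\le t_*$, bounded $u$ and large $k$, the metric $g_k$ and the measure $k^ndV$ are uniformly comparable to the Euclidean ones. The coordinates of $x_r$ converge to $(0,r\,d\varphi_te)$.

Therefore $G_k(\cdot,y)\ge\epsilon/4$ on a Euclidean tube of radius $c'\epsilon$ around a segment of length $c\epsilon|d\varphi_te|$. Now (6) gives $\epsilon^2\cdot\epsilon^{2n}\cdot\epsilon|d\varphi_te|\le C$. ∎

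## 3. Two minorants

The first function below is Ingham's [17]. The second is a perturbation of $\sin^2(\pi s)/(s^2(1-s^2))$, the Selberg minorant that also appears in [6]. Inequality (7) will control the two ways of joining two points along a closed orbit.

**Lemma 5.** *Let $0<\tau<\infty$. If $W>2\pi/\tau$, there is a real even $M\in C_c^\infty(-\tau,\tau)$ with $M(0)>0$ and $m(s)\le0$ for $|s|\ge W/2$. If $W>4\pi/\tau$, one can also arrange that $M''(0)<0$ and*
$$|M(t_1)|+|M(t_2)|<M(0)\qquad\text{whenever }t_1,t_2>0,\ \ t_1+t_2\ge\tau. \tag{7}$$

Taking $t_2\ge\tau$ in (7) gives $|M(t)|<M(0)$ for $t\ne0$.

*Proof.* By scaling, assume $\tau=2\pi$. Put $\omega=W/2$. For real even $G\in C_c^\infty(-\pi,\pi)$, set
$$M=\omega^2\,G*G+G'*G'.$$
Then $m(s)=(2\pi)^{-1}(\omega^2-s^2)\widehat G(s)^2$ has the required sign, and $M(0)=\omega^2\|G\|_2^2-\|G'\|_2^2$. If $\omega>1/2$, this is positive when $G$ is close to $\cos(t/2)$ in $H_0^1(-\pi,\pi)$.

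Now let $d=\omega^2-1>0$. Take $G_0=(1+\cos t)\mathbf 1_{[-\pi,\pi]}\in H_0^2(-\pi,\pi)$. Since $G_0+G_0''=\mathbf 1_{[-\pi,\pi]}$, the corresponding function is
$$M_0(t)=d\,(G_0*G_0)(t)+\big(2\pi-|t|+\sin|t|\big)\mathbf 1_{|t|\le2\pi}.$$
Both summands are convolutions of nonnegative even unimodal functions. So $M_0$ is nonnegative and nonincreasing on $[0,\infty)$. Also $M_0(\pi)>0$ and $M_0''(0)=-\pi d$. The periodic convolution of $1+\cos t$ with itself is $2\pi+\pi\cos t$, and therefore
$$M_0(t)+M_0(2\pi-t)=M_0(0)-\pi d(1-\cos t),\qquad0\le t\le2\pi.$$

Choose $G$ so close to $G_0$ in $H^2$ that $\Delta=M-M_0$ satisfies $\|\Delta\|_{C^2}\le\epsilon$. The function $\Delta$ is even and supported in $[-2\pi,2\pi]$. For small $\epsilon$ we have $M''(0)<0$, and $M>0$ on $[0,\pi]$.

Suppose $0<t_1\le\pi$ and $t_2\ge2\pi-t_1$. Then $|\Delta(t_1)-\Delta(0)|\le\epsilon t_1^2$ and $|\Delta(t_2)|\le\epsilon t_1^2$. So, for small $\epsilon$ independent of $t_1$,
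$$|M(t_1)|+|M(t_2)|-M(0)\le-\pi d(1-\cos t_1)+2\epsilon t_1^2<0.$$
If instead $t_1,t_2>\pi$, the left side is at most $-2\pi d+3\epsilon<0$. ∎

## 4. Proof of Theorem A

Let $k\to\infty$ along a sequence, with $y_k\to y$ and $x_k\to x$ in $X$. We consider three types of functionals.

* **Points.** $\ell_kf=k^{-n/2}f(y_k)$.
* **Jets.** $\ell_kf=k^{-n/2}\big(p_kf+p_k'(R-ik)f+k^{-1/2}Z_kf\big)(y_k)$. Here $Z_k\in T^{1,0}_{y_k}X$ and $(p_k,p'_k,Z_k)\to(p,p',Z)\ne0$.
* **Pairs.** $\ell_kf=k^{-n/2}\big(p_kf(y_k)+p_k'f(x_k)\big)$, with $(p_k,p'_k)\to(p,p')\ne0$. We require either $x\ne y$, or $x_k=\kappa_{y_k}(t_k,v_k)$ with $(t_k,v_k)\to0$ and $\liminf k|v_k|^2>0$.

Put $\mu_k=\sum_j|\ell_kf_j|^2\delta_{\lambda_j-k}$. By Lemma 3, these measures have uniformly polynomial growth. After passing to a subsequence, they converge to a positive measure $\mu$, both vaguely and on Schwartz functions. Thus
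$$\int m\,d\mu=\lim\,(\ell_k\otimes\bar\ell_k)K_k[M]. \tag{8}$$

**Proposition 6.** *Let $I=(-W/2,W/2)$. Then $\mu(I)>0$ for points if $W>2\pi/T$, and for jets and pairs if $W>4\pi/T$.*

*Proof.* In Steps 1–3 we assume that the limit points lie on a single Reeb orbit $\gamma$. Let $T_\gamma$ be its least period, with $T_\gamma=\infty$ if it is not closed.

**Step 1. Positivity.** Let $\tau\le T_\gamma$ be finite. Let $M$ be given by Lemma 5 for this $\tau$ and any admissible window length, using the second version for jets and pairs. We claim that $\int m\,d\mu>0$.

The support of $M$ contains no nonzero period of $\gamma$. So near $(y,y)$, only $t_0=0$ contributes in Proposition 1. For points this gives $\int m\,d\mu=M(0)b(y)>0$.

For pairs, the diagonal entries of the kernel $k^{-n}K_k[M]$ converge to $M(0)b(x)$ and $M(0)b(y)$. It is enough to show that
$$\limsup k^{-n}|K_k[M](x_k,y_k)|<M(0)\sqrt{b(x)b(y)}.$$
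If $x=y$, this follows from Lemma 2, which gives $\limsup|e^{ik\Phi(x_k,y_k)}|<1$. If $x\ne y$, the times $t\in(-\tau,\tau)$ with $\varphi_ty=x$ are nonzero and at least $\tau$ apart. So there is at most one such time, or there are two, $t_1>0>-t_2$, with $t_1+t_2\ge\tau$. In both cases (4), (5) and (7) give the inequality.

For jets, (3) shows that
$$k^{-n}e^{-ik(t-t')}K_k[M](\varphi_ty_k,\varphi_{t'}y_k)\longrightarrow B(t,t'):=M(t-t')A(t-t',\varphi_{t'}y)$$
in $C^\infty$ near $(0,0)$. Also $(Z_k)_x\Phi(y_k,\varphi_{t'}y_k)=0$ for all small $t'$. Hence the terms in (8) that are linear in $Z_k$ or $\bar Z_k$ are $O(k^{-1/2})$. Using Lemma 2 for the term quadratic in $Z_k$, we obtain
$$\int m\,d\mu=(p+p'\partial_t)(\bar p+\bar p'\partial_{t'})B(0,0)+M(0)b(y)L(Z). \tag{9}$$

The kernel $B$ is Hermitian and $B(0,0)>0$. By Taylor's formula and (5),
$$-t^2\,\partial_t\partial_{t'}\log B(0,0)+O(t^3)=\log\frac{|B(t,0)|^2}{B(t,t)B(0,0)}\le2\log\frac{M(t)}{M(0)}.$$
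Thus $\partial_t\partial_{t'}\log B(0,0)\ge-M''(0)/M(0)>0$. The Hermitian form in $(p,p')$ in (9) has determinant $B^2\,\partial_t\partial_{t'}\log B$, evaluated at $(0,0)$. It is therefore positive definite, which proves the claim.

**Step 2. The orbit is elliptic or not closed.** Then $T_\gamma\ge T$. So we can choose a finite $\tau\le T_\gamma$ for which Lemma 5 applies to the given $W$. Since $m\le0$ outside $I$, Step 1 gives $\mu(I)>0$.

**Step 3. The orbit is closed and not elliptic.** Apply Step 1 with $\tau=T_\gamma$ and a sufficiently large window length. This gives $m$ with $\int m\,d\mu>0$.

The return map is symplectic and has an eigenvalue off the unit circle. So both it and its inverse have spectral radius greater than one. By Lemma 4, $|A(t,y')|\le Ce^{-c|t|}$ for all $y'\in\gamma$ and $t\in\mathbb R$. By (4), for each $r\in\mathbb R$,
$$\limsup k^{-n}\big|K_k[M(\cdot-r)](x_k',y_k')\big|\le Ce^{-c|r|} \tag{10}$$
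whenever $x'_k$ and $y_k'$ approach $\gamma$. The constants do not depend on $r$ or on these sequences. We deduce that, with new constants,
$$\Big|\int e^{-irs}m(s)\,d\mu(s)\Big|\le Ce^{-c|r|}. \tag{11}$$

For points and pairs, (11) follows directly from (8) and (10). For jets, consider the kernel
$$\sum_je^{-ir(\lambda_j-k)}m(\lambda_j-k)\,f_j^{k,y_k}\otimes\overline{f_j^{k,y_k}}\qquad\text{on }D\times D.$$
By Lemma 3 it is bounded in $C^4$, uniformly in $k$ and $r$. By (10), the upper limit of its $C^0$ norm is at most $Ce^{-c|r|}$. The interpolation inequality $\|\cdot\|_{C^2}^2\le C\|\cdot\|_{C^0}\|\cdot\|_{C^4}$ now gives (11).

By (11), the nonzero finite measure $m\mu$ has a real-analytic density. It cannot vanish on an interval, so $\mu(I)>0$.

**Step 4. Pairs with $x$ and $y$ on different orbits.** By Proposition 1(a), the cross terms in (8) tend to zero for every $M\in C_c^\infty(\mathbb R)$. The corresponding functions $m$ are dense in the Schwartz space. So, along a subsequence, $\mu=|p|^2\mu'+|p'|^2\mu''$, where $\mu'$ and $\mu''$ are limit measures of point type. Both give positive mass to $I$, by Steps 2 and 3. ∎

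Since $I$ is open, Proposition 6 implies that every sequence of one of the three types satisfies
$$\liminf\sum_{|\lambda_j-k|<W/2}|\ell_kf_j|^2>0, \tag{12}$$
under the corresponding assumption on $W$.

*Proof of Theorem A(1).* The upper bound is Lemma 3. The lower bound follows from (12) for points and the compactness of $X$. The number of components of $F_k$ is $\int_X|F_k|^2dV$. ∎

*Proof of Theorem A(2).* By (12) for jets, compactness and Lemma 3,
$$k^{-n}\big|pF_k+p'(R-ik)F_k+k^{-1/2}ZF_k\big|^2\asymp|p|^2+|p'|^2+L(Z) \tag{13}$$
uniformly on $X$ for large $k$. Together with (1), this gives the metric bounds. In particular the CR map $[F_k]$ is an immersion.

For injectivity, put $G=F_k^{k,y}$. It is bounded in $C^2(D)$ by Lemma 3. For real $z=(t,u)\in D$ and $p\in\mathbb C$,
$$G(z)-pG(0)=(1-p)G(0)+dG_0(z)+O(|z|^2).$$
Since $F_k$ is CR, its derivative along $u$ equals its derivative along $u^{1,0}$. So (13) gives $|G(z)-pG(0)|\ge c|z|-C|z|^2$. Hence there is $\delta>0$, independent of $k$ and $y$, such that
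$$[F_k]\big(\kappa_y(t,u/\sqrt k)\big)\ne[F_k](y)\qquad\text{for }0<|(t,u)|\le\delta. \tag{14}$$

Suppose that $[F_k](x_k)=[F_k](y_k)$ with $x_k\ne y_k$ along a sequence $k\to\infty$. Then $p_kF_k(y_k)+p'_kF_k(x_k)=0$ for some unit vectors $(p_k,p'_k)$. Pass to a subsequence along which the points and the coefficients converge.

If the limit points coincide, write $x_k=\kappa_{y_k}(t_k,v_k)$ with $(t_k,v_k)\to0$. Then (14) gives $\liminf k|v_k|^2\ge\delta^2$. In either case we have a sequence of pair type that contradicts (12). So $[F_k]$ is an injective immersion of a compact manifold for all large $k$. ∎

*Proof of Theorem A(3).* The Reeb flow is isometric, so every closed orbit is elliptic. There is nothing to prove if $T=\infty$. Otherwise, by compactness, some orbit $\gamma$ has period $T$.

We have $f_j\circ\varphi_t=e^{i\lambda_jt}f_j$. So $f_j$ vanishes on $\gamma$ unless $\lambda_j\in(2\pi/T)\mathbb Z$.

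If $W\le2\pi/T$ and $k\in(2\pi/T)(\mathbb Z+\frac12)$, then $F_k$ vanishes on $\gamma$. If $W\le4\pi/T$ and $k\in(2\pi/T)\mathbb Z$, only the eigenvalue $k$ contributes on $\gamma$. Then $[F_k]$ is undefined or constant on $\gamma$. ∎

## 5. Proof of Theorem B and Corollary C

Choose a real even $M\in C_c^\infty(-t_*,t_*)$ equal to $1$ near $0$, and write $\rho$ for the corresponding function $m$. Then $\rho$ is real and even, $\int\rho=1$, and all its higher moments vanish.

Put $E_\sigma=K_\sigma[M]$ and $e_\sigma(x)=E_\sigma(x,x)$. For $\sigma\ge\sigma_0$, the function $e_\sigma$ is positive and has a complete expansion with leading term $b\sigma^n$. Define $\beta_\sigma$ and $\Theta_\sigma$ by the following identities on the diagonal:
$$V_x\log E_\sigma=i\sigma\alpha(V)+\beta_\sigma(V),\qquad V_x\bar V_y\log E_\sigma=\sigma L(V)+\Theta_\sigma(V).$$
By Proposition 1 and Lemma 2, both have complete $C^\infty$ expansions in the powers $\sigma^{-j}$, $j\ge0$. Let $\beta_\infty$ be the leading term of $\beta_\sigma$. Since $E_\sigma$ is Hermitian,
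$$\sum_j\rho(\lambda_j-\sigma)|pf_j+Vf_j|^2=e_\sigma\Big(|p+i\sigma\alpha(V)+\beta_\sigma(V)|^2+\sigma L(V)+\Theta_\sigma(V)\Big). \tag{15}$$

### Part 1

The function $\eta$ is positive at some point of continuity in $(-1,1)$. It is therefore positive on an interval $(s_0-\delta,s_0+\delta)\subset(-1,1)$.

Fix $W>4\pi/T$ and put $k'=k+ws_0\ge\delta w$. For large $w$, the components of $F_{k,w}$ include nonzero multiples of all the components of $F_{k'}$. So $[F_{k,w}]$ is an embedding by Theorem A.

For the metric we use Hörmander's Tauberian method [14]. Both forms being compared vanish on $T^{0,1}X$, so take $V\in\mathbb CR\oplus T^{1,0}_xX$. For $p\in\mathbb C$, put
$$\mu=\sum_j\big|(p-ik\alpha(V)-\beta_\infty(V))f_j(x)+Vf_j\big|^2\,\delta_{\lambda_j},$$
$$\mathcal Q(\sigma)=|p+i(\sigma-k)\alpha(V)|^2+\sigma L(V),\qquad \mathcal N=|p|^2+w^2|\alpha(V)|^2+kL(V).$$
Note that $|V|^2\le C\mathcal N/w$. Lemma 3, applied at frequency $\sigma$, gives
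$$\mu([\sigma-1,\sigma+1])\le C\mathcal Nk^n\big\langle\tfrac{\sigma-k}w\big\rangle^{n+2}, \tag{16}$$
and (15) gives
$$(\rho*\mu)(\sigma)=b(x)\sigma^n\mathcal Q(\sigma)+O(\mathcal Nk^n/w)\qquad\text{for }|\sigma-k|\le w. \tag{17}$$
For $\sigma\le\sigma_0$, both estimates follow instead from (2), because then $k\le|\sigma-k|+\sigma_0$.

Let $\upsilon$ be the Stieltjes measure of the variation function of $\eta_{k,w}$. It is supported in $[k-w,k+w]$, and its mass is independent of $k$ and $w$. We have
$$|\eta_{k,w}(\sigma)-\eta_{k,w}(\sigma-r)|\le\upsilon([\sigma-|r|,\sigma+|r|]),$$
and hence
$$|\eta_{k,w}-\rho*\eta_{k,w}|(\sigma)\le C\int\langle\sigma-\sigma'\rangle^{-n-4}\,d\upsilon(\sigma').$$
Integrate this against $\mu$, and use (16) and (17). The result is
$$\int\eta_{k,w}\,d\mu=b(x)\int\eta_{k,w}(\sigma)\sigma^n\mathcal Q(\sigma)\,d\sigma+O(\mathcal Nk^n). \tag{18}$$

With $\varrho=w/k$, the main term equals
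$$b(x)\,wk^n\int\eta(s)(1+\varrho s)^n\Big(|p+isw\alpha(V)|^2+(1+\varrho s)kL(V)\Big)ds.$$
Since $1+\varrho s\ge1-|s|$ and $\int\eta>0$, this is at least $cwk^n\mathcal N$. So the relative error in (18) is $O(1/w)$, uniformly in $x$, $p$ and $V$.

Now minimize (18) over $p$, and divide by the case $V=0$, $p=1$. By (1),
$$h_{k,w}(V)=\big(1+O(1/w)\big)\big(\mathrm{var}\cdot|\alpha(V)|^2+\mathrm{mv}\cdot L(V)\big).\qquad∎$$

### Part 2

By Taylor's formula and the vanishing moments of $\rho$, for every $N$,
$$|\eta_{k,w}-\rho*\eta_{k,w}|(\sigma)\le C_Nw^{-N}\big\langle\tfrac{\sigma-k}w\big\rangle^{-N}.$$
Since $w\ge k^\varepsilon$, (2) gives
$$\sum_j\eta_{k,w}(\lambda_j)\,f_j\otimes\bar f_j=\int\eta_{k,w}(\sigma)E_\sigma\,d\sigma+O(k^{-\infty})\qquad\text{in }C^\infty(X\times X).$$

Put $\sigma=k(1+\varrho s)$. Let $\mathbf E$, $\operatorname{Var}$ and $\operatorname{Cov}$ refer to the probability measure proportional to $\eta(s)e_\sigma(x)\,ds$. By (1) and (15), modulo $O(k^{-\infty})$ in $C^\infty$,
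$$h_{k,w}(V)=\operatorname{Var}\big(i\sigma\alpha(V)+\beta_\sigma(V)\big)+\mathbf E(\sigma)L(V)+\mathbf E\,\Theta_\sigma(V).$$
The variance equals
$$w^2\operatorname{Var}(s)\,|\alpha(V)|^2+2k\operatorname{Re}\operatorname{Cov}\big(i\varrho s\,\alpha(V),(\beta_\sigma-\beta_\infty)(V)\big)+\operatorname{Var}\big(\beta_\sigma(V)\big).$$

For $s\in\operatorname{supp}\eta$ and $|\varrho|\le1$, the quantity $1+\varrho s$ is bounded below by a positive constant. So $k^{-n}e_\sigma$, $\Theta_\sigma$ and $k(\beta_\sigma-\beta_\infty)$ have complete expansions in $k^{-j}$, $j\ge0$, with coefficients smooth in $(x,\varrho s)$.

Substituting these expansions gives the asserted formula. The $v_j$ are the coefficients of $\operatorname{Var}(s)$, and the $r_j$ collect the other terms. The leading term of the probability measure is proportional to $\eta(s)(1+\varrho s)^nds$, which identifies $v_0$ and $r_0$. If $\eta$ is even, the substitution $s\mapsto-s$ shows that all coefficients are even in $\varrho$. ∎

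### Corollary C

For $\chi=\mathbf 1_{[-1,1]}$ and $w=\sqrt{3k}$, both $\mathrm{mv}$ and $\mathrm{var}$ equal $k+O(1)$. So the first claim follows from part 1.

For the second claim, expand the coefficients in part 2 at $\varrho=0$. Only even powers occur, and $\varrho^2$ is a constant multiple of $1/k$. The choice of $w$ gives $w^2v_0(0)=k$, and $r_0(0)=L$. ∎

## 6. Zeros of random CR functions in bounded windows

The equidistribution theorem for CR functions in [13] uses windows of length comparable to $k$. It also holds for bounded windows.

**Corollary D.** *Let $W>2\pi/T$, and let $u_k=\sum_{|\lambda_j-k|<W/2}\xi_jf_j$, where the $\xi_j$ are independent standard complex Gaussians. For large $k$ there are random variables $Y_k$, with $\sup_k\mathbb E\,Y_k^p<\infty$ for each $1\le p<2$, such that almost surely*
$$\Big|\int_{\{u_k=0\}}\psi-\frac k{2\pi}\int_Xd\alpha\wedge\psi\Big|\le Y_k\|\psi\|_{C^2}\qquad\text{for all }\psi\in\Omega^{2n-1}(X).$$
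*In particular, almost surely $k^{-1}[u_k=0]\to d\alpha/2\pi$ as $k\to\infty$ through the integers.*

*Proof.* By Theorem A(1), $F_k$ has no zeros. So, by Sard's theorem, $0$ is almost surely a regular value of $u_k$. In that case
$$\int_{\{u_k=0\}}\psi=\frac1{2\pi i}\int_X\frac{du_k}{u_k}\wedge d\psi;$$
see [9] or [13, §4].

Put $g=\log(k^{-n}|u_k|^2)\in W^{1,1}(X)$. Let $\partial_bg$ be the one-form that agrees with $dg$ on $T^{1,0}X$ and vanishes on $\mathbb CR\oplus T^{0,1}X$. Since $u_k$ is CR,
$$\frac{du_k}{u_k}=ik\alpha+\frac{(R-ik)u_k}{u_k}\,\alpha+\partial_bg.$$
Integrating the first and last terms by parts gives the stated inequality with
$$Y_k=C\int_X\Big(|g|+\Big|\frac{(R-ik)u_k}{u_k}\Big|\Big)dV.$$

At each point, $k^{-n/2}u_k$ is a complex Gaussian of variance $\asymp1$, by Theorem A(1). Also $k^{-n/2}(R-ik)u_k$ is a complex Gaussian of bounded variance, by Lemma 3. The reciprocal of a standard complex Gaussian has finite moments of every order less than $2$. Hölder's and Minkowski's inequalities now give the moment bound.

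Finally, $\sum_k\mathbb E(Y_k/k)^{3/2}<\infty$, so $Y_k/k\to0$ almost surely. ∎

## References

For background on CR embeddability and on the microlocal tools used here, see [1] and [8].

1. L. Boutet de Monvel, *Intégration des équations de Cauchy–Riemann induites formelles*, Séminaire Goulaouic–Lions–Schwartz 1974–75, Exp. 9.
2. L. Boutet de Monvel, V. Guillemin, *The Spectral Theory of Toeplitz Operators*, Ann. of Math. Studies 99, 1981.
3. L. Boutet de Monvel, J. Sjöstrand, *Sur la singularité des noyaux de Bergman et de Szegő*, Astérisque 34–35 (1976), 123–164.
4. C.-C. Chang, H. Herrmann, C.-Y. Hsiao, *On the second coefficient in the semi-classical expansion of Toeplitz operators*, arXiv:2412.11697.
5. R. Chang, A. Rabinowitz, *Scaling asymptotics for Szegő kernels on Grauert tubes*, arXiv:2107.05105.
6. H. Cohn, N. Elkies, *New upper bounds on sphere packings I*, Ann. of Math. 157 (2003), 689–714.
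7. J. J. Duistermaat, V. Guillemin, *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. 29 (1975), 39–79.
8. A. Grigis, J. Sjöstrand, *Microlocal Analysis for Differential Operators*, Cambridge Univ. Press, 1994.
9. F. R. Harvey, S. Semmes, *Zero divisors of atomic functions*, Ann. of Math. 135 (1992), 567–600.
10. H. Herrmann, C.-Y. Hsiao, B. Lamel, *Approximation of pseudohermitian structures via embeddings into spheres*, arXiv:2506.14033.
11. H. Herrmann, C.-Y. Hsiao, X. Li, *Szegő kernel expansion and equivariant embedding of CR manifolds with circle action*, Ann. Global Anal. Geom. 52 (2017).
12. H. Herrmann, C.-Y. Hsiao, G. Marinescu, W.-C. Shen, *Semi-classical spectral asymptotics of Toeplitz operators on CR manifolds*, arXiv:2303.17319.
13. H. Herrmann, C.-Y. Hsiao, G. Marinescu, W.-C. Shen, *Induced Fubini–Study metrics on strictly pseudoconvex CR manifolds and zeros of random CR functions*, arXiv:2401.09143.
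14. L. Hörmander, *The spectral function of an elliptic operator*, Acta Math. 121 (1968), 193–218.
15. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
16. C.-Y. Hsiao, *Projections in several complex variables*, Mém. Soc. Math. Fr. 123 (2010).
17. A. E. Ingham, *Some trigonometrical inequalities with applications to the theory of series*, Math. Z. 41 (1936), 367–379.
18. R. Paoletti, *On the Weyl law for Toeplitz operators*, arXiv:0806.0225.
19. R. Paoletti, *Poisson and Szegő kernel scaling asymptotics on Grauert tube boundaries (after Zelditch, Chang and Rabinowitz)*, arXiv:2308.09317.
20. G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990), 99–130.
21. S. Zelditch, *Szegő kernels and a theorem of Tian*, Int. Math. Res. Not. (1998), 317–331.
22. S. Zelditch, *$L^\infty$ norms of Husimi distributions of eigenfunctions*, arXiv:2010.13212.
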